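\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=3.2cm]{geometry}

\title{Tight bounds for conflict-free coloring of $K_{1,k}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\con}{\chi_{CF}^{ON}}
\newcommand{\ccn}{\chi_{CF}^{CN}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\maketitle

\begin{abstract}
Let $\con(G)$ (respectively, $\ccn(G)$) be the least number of colors in a vertex coloring of $G$ under which every open (respectively, closed) neighborhood contains a uniquely colored vertex. For $K_{1,k}$-free graphs of maximum degree $\Delta$, Bhyravarapu, Kalyanasundaram and Mathew proved that $\con(G)=O(k^2\ln\Delta)$. Together with Gupta, they later improved this to $O(k\ln\Delta)$. They asked whether the improved bound is tight, and whether $\ccn(G)=O(\ln k\ln\Delta)$. We answer both questions. For all $3\le k\le\Delta$, the largest possible value of $\con(G)$ is $\Theta(k+\ln k\ln\Delta)$, and that of $\ccn(G)$ is $\Theta(\ln k\ln\Delta)$. More precisely, the first of these is $k+\Theta(\ln k\ln(\Delta/k))$ as soon as $\Delta/k$ exceeds an absolute constant. The lower bounds come from an explicit construction.
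\end{abstract}

\section{Introduction}

\begin{definition}[Conflict-free coloring]
A vertex coloring of a hypergraph $\cH$ is \emph{conflict-free} if on each hyperedge some color occurs exactly once. We write $\chi_{CF}(\cH)$ for the least number of colors in such a coloring.
\end{definition}

All graphs are finite and simple. The open neighborhood of a vertex $v$ is written $N(v)$, its closed neighborhood is $N[v]=N(v)\cup\{v\}$, and its degree is $d(v)$.

\begin{definition}[CFON and CFCN colorings]
A \emph{CFON coloring} of a graph $G$ without isolated vertices is a conflict-free coloring of the hypergraph $\{N(v):v\in V(G)\}$. A \emph{CFCN coloring} of a graph $G$ is a conflict-free coloring of $\{N[v]:v\in V(G)\}$. The least numbers of colors in such colorings are $\con(G)$ and $\ccn(G)$, respectively.
\end{definition}

\begin{definition}[$K_{1,k}$-free graph]
A graph is \emph{$K_{1,k}$-free} if no vertex has $k$ pairwise non-adjacent neighbors. The $K_{1,3}$-free graphs are also called \emph{claw-free}.
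\end{definition}

Conflict-free coloring goes back to Even, Lotker, Ron and Smorodinsky \cite{ELRS}; see \cite{Smo} for a survey. Pach and Tardos \cite{PT} studied the neighborhood versions and noted that $\ccn(G)\le 2\con(G)$. Over all graphs of maximum degree $\Delta$, the largest value of $\con$ is $\Delta+1$ \cite{PT}, and that of $\ccn$ is $\Theta(\ln^2\Delta)$ \cite{GST,BKMa}. D\k{e}bski and Przyby\l{}o \cite{DP} showed that the latter drops to $\Theta(\ln\Delta)$ for line graphs, and asked about claw-free graphs. Bhyravarapu, Kalyanasundaram and Mathew \cite{BKMb} settled this by proving $\con(G)=O(k^2\ln\Delta)$ for $K_{1,k}$-free graphs. The best earlier bounds that we know of are due to Bhyravarapu, Gupta, Kalyanasundaram and Mathew.

\begin{theorem}[\cite{BGKM}]\label{thm:old}
If $G$ is a $K_{1,k}$-free graph with $n$ vertices, maximum degree $\Delta\ge2$ and no isolated vertices, then $\con(G)=O(k\ln\Delta)$ and $\ccn(G)=O(\ln k\ln n)$.
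\end{theorem}

Gupta and Mathew \cite{GM} recently extended the resulting bound $\ccn(G)=O(k\ln\Delta)$ to partial list colorings. The examples listed in \cite{BGKM} give $\con(G)=\Omega(k)$ and $\con(G)=\Omega(\ln\Delta)$. That paper asks whether $\con(G)$ can be $\Omega(k\ln\Delta)$, and whether $\ccn(G)=O(\ln k\ln\Delta)$ always holds. The next two theorems answer the first question negatively (for unbounded $k$) and the second positively. All implied constants in this paper are absolute. We assume $k\le\Delta$, since otherwise forbidding $K_{1,k}$ is no restriction.

\begin{theorem}\label{thm:on}
Let $3\le k\le\Delta$. Every $K_{1,k}$-free graph $G$ with maximum degree at most $\Delta$ and no isolated vertices satisfies
\[
\con(G)\le k+O\Bigl(\ln k\,\ln\frac{2\Delta}{k}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:cn}
Let $3\le k\le\Delta$. Every $K_{1,k}$-free graph $G$ with maximum degree at most $\Delta$ satisfies $\ccn(G)=O(\ln k\ln\Delta)$.
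\end{theorem}

Both bounds are best possible. For Theorem~\ref{thm:on}, this includes the coefficient of $k$ and the order of the second term.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that, for all $3\le k\le\Delta$, the $K_{1,k}$-free graphs with maximum degree at most $\Delta$ and no isolated vertices include
\begin{itemize}
\item[(i)] a graph $G$ with $\ccn(G)\ge c\ln k\ln\Delta$, and
\item[(ii)] provided $\Delta\ge Ck$, a graph $G$ with $\con(G)\ge k+c\ln k\ln(2\Delta/k)$.
\end{itemize}
\end{theorem}

Subdividing every edge of $K_k$ once gives a $K_{1,k}$-free graph with maximum degree $k-1$ and $\con\ge k$ \cite{PT}. Combining this example, the three theorems and $\ccn\le2\con$, we obtain the following.

\begin{corollary}\label{cor:main}
For all $3\le k\le\Delta$, over the $K_{1,k}$-free graphs with maximum degree at most $\Delta$ and no isolated vertices,
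\[
\max\con(G)=\Theta(k+\ln k\ln\Delta)\qquad\text{and}\qquad\max\ccn(G)=\Theta(\ln k\ln\Delta).
\]
If $\Delta\ge Ck$, then $\max\con(G)=k+\Theta(\ln k\ln(2\Delta/k))$.
\end{corollary}

In the remaining range $k\le\Delta<Ck$, the maximum of $\con$ lies between $k$ and $k+O(\ln k)$; we do not determine the second term there. We have not tried to optimize constants.

Several ingredients of the proofs come from earlier work. The decomposition into successive maximal independent sets is that of \cite{BKMb}, and vertices of low degree are treated separately in \cite{BGKM}. Sampling at geometrically decreasing rates is used in \cite{PT,BGKM}. Lemma~\ref{lem:count} applies the counting method of Rosenfeld \cite{Ros} and of Wanless and Wood \cite{WW}, which Cranston and Liu \cite{CL} used for proper conflict-free coloring. Creating many unique colors, so that one survives later steps, is a device found in \cite{CDOP,GM}. The idea of forcing logarithmically many colors at each of many scales underlies the randomized constructions of Alon, Bar-Noy, Linial and Peleg \cite{ABLP} and of Glebov, Szab\'o and Tardos \cite{GST}. Our construction is explicit, and is analyzed by an entropy argument that also works when $k$ is much smaller than $\ln\Delta$.

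\section{Preliminaries}

Hyperedges are distinct nonempty sets, and the degree of a vertex is the number of hyperedges containing it. When we form a hypergraph from a list of sets, empty sets and repetitions are discarded. We use the following known results.

\begin{lemma}[Local Lemma, \cite{EL}]\label{lem:lll}
Consider finitely many events of probability at most $p$, each mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[Chernoff bound, Corollary 4.6 in \cite{MU}]\label{lem:chernoff}
If $X$ is binomial with mean $\mu$ and $0<\delta<1$, then $\Pr[|X-\mu|\ge\delta\mu]\le2e^{-\delta^2\mu/3}$.
\end{lemma}

\begin{theorem}[Theorem 1.1(b) in \cite{PT}]\label{thm:pt}
A hypergraph $\cH$ of maximum degree at most $D$ has $\chi_{CF}(\cH)\le D+1$.
\end{theorem}

\begin{theorem}[\cite{DP}]\label{thm:dp}
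The line graph of $K_N$ satisfies $\ccn(L(K_N))=\Omega(\ln N)$.
\end{theorem}

Let $H(\Pi)$ denote the entropy of a random variable $\Pi$, with natural logarithms, and let $\eta(z)=-z\ln z-(1-z)\ln(1-z)$. Recall that entropy is subadditive. If $\Pi'$ is an independent copy of $\Pi$, then Jensen's inequality gives
\begin{equation}\label{eq:collision}
\Pr[\Pi=\Pi']=\sum_\pi\Pr[\Pi=\pi]^2\ge e^{-H(\Pi)}.
\end{equation}

For $3\le k\le\Delta$, the numbers $\ln k$ and $\ln(2\Delta/k)$ are at least $\ln2$ and add up to $\ln(2\Delta)$. Hence
\begin{equation}\label{eq:logs}
\ln k\,\ln\frac{2\Delta}{k}=\Theta\Bigl(\min\Bigl\{\ln k,\ln\frac{2\Delta}{k}\Bigr\}\ln\Delta\Bigr)=\Omega(\ln\Delta).
\end{equation}

Given a graph $G$, put $B_0=\emptyset$. For $i\ge1$, let the \emph{layer} $L_i$ be a maximal independent set of $G-B_{i-1}$, and let $B_i=B_{i-1}\cup L_i$. Layers are empty once $G$ is exhausted. Maximality gives the second half of the following observation.

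\begin{observation}[\cite{BKMb}]\label{obs:layers}
In a $K_{1,k}$-free graph, every vertex has at most $k-1$ neighbors in any independent set, and in particular in any layer. Every vertex outside $B_t$ has a neighbor in each of $L_1,\dots,L_t$.
\end{observation}

Under a partial coloring, a set is \emph{served} if some color occurs on it exactly once. It is \emph{safe} if it is served or contains an uncolored vertex. A vertex $v$ of a graph is served if $N(v)$ is. Note that if $N(v)\cap Z$ is served by a color that is never used outside $Z$, then $v$ is served.

\section{Proofs of the results}

We start with two lemmas on hypergraphs. The first serves hyperedges of widely varying sizes with few colors, while keeping the hyperedges of a second hypergraph safe.

\begin{lemma}\label{lem:scales}
Let $\Gamma\ge2$, $\ell\ge1$ and $s\ge1280\ln\Gamma$. Let $\cH$ and $\cS$ be hypergraphs on the same vertex set, with all degrees and all hyperedge sizes at most $\Gamma$. Suppose that $\cS$ has maximum degree at most $k$, and that $s\le|E|\le\ell s$ for every $E\in\cH$. Then there is a partial coloring with
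\[
O\bigl((k/s+\ln(2\ell))\ln\Gamma\bigr)
\]
colors under which every $E\in\cH$ is served and every $S\in\cS$ is safe.
\end{lemma}

\begin{proof}
Let $t=40\ln\Gamma$, so that $s\ge32t$. For each integer $0\le i\le\log_2\ell$, put
\[
s_i=2^is,\qquad p_i=\frac1{8(s_i+k)},\qquad q_i=\Bigl\lceil\frac{t}{s_ip_i}\Bigr\rceil\le16t\Bigl(1+\frac{k}{s_i}\Bigr),
\]
and take $q_i$ colors of \emph{level} $i$. The total number of colors is at most $16t(\log_2(2\ell)+2k/s)$, as required. Independently, each vertex receives at most one \emph{tentative} color, each color of level $i$ having probability $p_i$. This is possible because $q_ip_i\le2t/s_i\le2^{-i}/16$.

Fix a vertex $w(S)$ in each $S\in\cS$. Let $W(u)=\{w(S):u\in S\in\cS\}\setminus\{u\}$, so that $|W(u)|\le\min\{k,\Gamma\}$. A vertex $u$ keeps its tentative color unless some vertex of $W(u)$ has the same tentative color, in which case $u$ is left uncolored. Every $S\in\cS$ is then safe: either $w(S)$ is uncolored, or no other vertex of $S$ keeps the color of $w(S)$.

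Now let $E\in\cH$, and choose $i$ with $s_i\le|E|<2s_i$. Let $T_1,\dots,T_{q_i}$ be the tentative color classes of level $i$, and reveal them one at a time. Say that step $j$ \emph{succeeds} if there is a vertex $u$ with $T_j\cap E=\{u\}$ and $T_j\cap W(u)=\emptyset$. If some step succeeds, then $E$ is served.

Given $T_1,\dots,T_{j-1}$, the vertices outside these sets belong to $T_j$ independently, each with probability $p_i/(1-(j-1)p_i)\in[p_i,2p_i]$. So if at least half of $E$ lies outside $T_1\cup\dots\cup T_{j-1}$, then step $j$ succeeds with conditional probability at least
\[
\frac{|E|}{2}\,p_i\,(1-2p_i)^{|E|+k}\ge\frac{s_ip_i}{2}\bigl(1-2p_i(2s_i+k)\bigr)\ge\frac{s_ip_i}{4}.
\]
Hence the probability that all steps fail, while less than half of $E$ gets tentative colors of level $i$, is at most $(1-s_ip_i/4)^{q_i}\le e^{-t/4}$. The probability that at least half of $E$ gets such colors is at most $2^{|E|}(1/16)^{|E|/2}=2^{-|E|}\le e^{-t/4}$. Thus the event $A_E$ that all steps fail has probability at most $2\Gamma^{-10}$.

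The event $A_E$ is determined by the tentative colors on $E^+=E\cup\bigcup_{u\in E}W(u)$, a set of size at most $2\Gamma^2$. A given vertex belongs to $W(u)$ for at most $\Gamma^2$ vertices $u$, and hence to at most $2\Gamma^3$ of the sets $E^+$. So Lemma~\ref{lem:lll} applies with $d=4\Gamma^5$, since $32\Gamma^{-5}\le1$.
\end{proof}

The second lemma is what gives the coefficient $1$ in front of $k$ in Theorem~\ref{thm:on}.

\begin{lemma}\label{lem:count}
Let $k$ be a positive integer, and let $\cH$ be a hypergraph whose hyperedges have size at least $2$. Suppose that every vertex $u$ lies in at most $0.95k$ hyperedges of size $2$, and satisfies
\begin{equation}\label{eq:weight}
\sum_{E\ni u,\ |E|\ge3}\Bigl(\frac{320|E|}{k}\Bigr)^{\lceil3|E|/8\rceil}\le\frac1{40}.
\end{equation}
Then $\cH$ has a coloring with $k$ colors in which, on every hyperedge $E$, more than $|E|/4$ colors occur exactly once.
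\end{lemma}

\begin{proof}
Call a $k$-coloring of a vertex set $W$ \emph{good} if every hyperedge $E\subseteq W$ receives more than $5|E|/8$ distinct colors. More than $2\cdot5|E|/8-|E|=|E|/4$ of these colors then occur exactly once on $E$. Let $\phi(W)$ be the number of good colorings of $W$, and let $\beta=k/40$. Since $\phi(\emptyset)=1$, it suffices to show that
\[
\phi(W)\ge\beta\,\phi(W-u)\qquad\text{for all }u\in W.
\]
We use induction on $|W|$. There are $k\phi(W-u)$ colorings of $W$ that are good on $W-u$. If one of them is not good, it fails on a hyperedge $E$ with $u\in E\subseteq W$. For a given $E$ of size $2$, at most $\phi(W-u)$ of them fail on $E$.

Suppose $|E|=m\ge3$, and let $j=\lceil3m/8\rceil$. If a coloring fails on $E$, then there are a set $J\subseteq E$ of size $j$ and a map $g:J\to E\setminus J$ such that each $x\in J$ has the same color as $g(x)$. The number of pairs $(J,g)$ is at most $\binom mjm^j\le(em/j)^jm^j\le(8m)^j$. Given $(J,g)$, the coloring is determined by its restriction to $W\setminus(J\cup\{u\})$, which is good, together with the color of $u$ if $u\notin J$. By induction, the number of possibilities is at most $\beta^{-(j-1)}\phi(W-u)$ if $u\in J$, and at most $k\beta^{-j}\phi(W-u)$ otherwise. The second bound is the larger one. So at most $k(320m/k)^j\phi(W-u)$ of the colorings fail on $E$. Summing over $E$ and using \eqref{eq:weight}, we get
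\[
\phi(W)\ge\bigl(k-0.95k-k/40\bigr)\phi(W-u)=\beta\,\phi(W-u).\qedhere
\]
\end{proof}

Lemma~\ref{lem:scales} alone already gives the right order of magnitude for open neighborhoods.

\begin{lemma}\label{lem:weak}
Under the hypotheses of Theorem~\ref{thm:on}, $\con(G)=O(k+\ln k\ln\Delta)$.
\end{lemma}

\begin{proof}
Let $r=\lceil2000\ln\Delta\rceil$ and $B=B_{2r}$. Let $X$ be the set of vertices with fewer than $r$ neighbors in $B$. By Observation~\ref{obs:layers}, $X\subseteq B_r$. We use three disjoint palettes.

The hypergraph $\{N(v)\cap X:v\in B\}$ has maximum degree less than $r$. By Theorem~\ref{thm:pt}, we can color $X$ with $r$ colors so that every vertex of $B$ with a neighbor in $X$ is served. It remains to serve the following two sets:
\begin{align*}
I&=\{v\in X:N(v)\cap X=\emptyset\},\\
U&=\{v\in B\setminus X:N(v)\cap X=\emptyset\}\cup(V(G)\setminus B).
\end{align*}
Each $v\in U$ has at least $r$ neighbors in $B\setminus X$. For $v\in B$ this follows from the definition of $X$, and a vertex $v\notin B$ has a neighbor in each of $L_{r+1},\dots,L_{2r}$. No vertex has more than $2kr$ neighbors in $B$. Also, $I$ is independent, so no vertex has more than $k-1$ neighbors in $I$. We may therefore apply Lemma~\ref{lem:scales} on the vertex set $B\setminus X$, with $\Gamma=\Delta$, $s=r$, $\ell=2k$ and
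\[
\cH=\{N(v)\cap(B\setminus X):v\in U\},\qquad\cS=\{N(v):v\in I,\ N(v)\subseteq B\}.
\]
This serves all of $U$ with $O(k+\ln k\ln\Delta)$ colors.

Let $V'$ be the set of vertices that are still uncolored; it contains $V(G)\setminus B$. Every $v\in I$ is now served or has a neighbor in $V'$. The hypergraph $\{N(v)\cap V':v\in I\}$ has maximum degree at most $k-1$, so Theorem~\ref{thm:pt} completes the coloring with $k$ further colors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:on}}

Let $r=\lceil2000\ln\Delta\rceil$. If $k<10^6r$, then $k=O(\ln\Delta)$ and $\ln\Delta=O(\ln(2\Delta/k))$, so the theorem follows from Lemma~\ref{lem:weak}. From now on, assume that
\[
k\ge10^6r\ge2\cdot10^9\ln\Delta,
\]
and put $K=k/1000$, $h=\lfloor\log_2(\Delta/K)\rfloor$ and $B=B_{k^2}$. We use $k$ \emph{main} colors in Steps 3 and 5. Every other application of a coloring result uses a fresh palette of its own.

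\paragraph{Step 1: vertices of low degree.}
Let $X=\{v:d(v)<r\}$ and $Y=V(G)\setminus X$. By Theorem~\ref{thm:pt}, we can color $X$ with $r$ colors so that every vertex with a neighbor in $X$ is served. It remains to serve the vertices $v$ with $N(v)\subseteq Y$. We call such a vertex
\begin{itemize}
\item \emph{small} if $d(v)<r$;
\item \emph{medium} if $r\le d(v)<K$;
\item \emph{large} if $d(v)\ge K$ and $v\in B$;
\item \emph{deep} if $v\notin B$.
\end{itemize}
By Observation~\ref{obs:layers}, a deep vertex has between $k^2$ and $k^3$ neighbors in $B$. The small vertices lie in $X$ and have no neighbors there, so they form an independent set. Hence the hypergraph $\cS=\{N(v):v\text{ is small}\}$ has maximum degree at most $k-1$.

\paragraph{Step 2: a partition of $Y$.}
We claim that there is a partition $Y=R\uplus Z_0\uplus\dots\uplus Z_h\uplus Z^*$ with the following properties.
\begin{itemize}
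\item[(P1)] For each $u\in Y$, at most $0.95k$ vertices $x\in R$ satisfy $\{u,x\}\in\cS$.
\item[(P2)] If $v$ is medium, then $|N(v)\setminus R|\le d(v)/5$.
\item[(P3)] If $v$ is large and $2^iK\le d(v)<2^{i+1}K$, then $K/80\le|N(v)\cap Z_i|\le K/10$.
\item[(P4)] If $v$ is deep, then $|N(v)\cap B\cap Z^*|\ge k^2/40$.
\end{itemize}
Place each vertex of $Y$ independently in $R$ with probability $9/10$, in $Z_i$ with probability $2^{-i}/40$, and in $Z^*$ with the remaining probability, which is at least $1/20$. The count in (P1) is dominated by a binomial variable with parameters $k$ and $9/10$, to which we apply Lemma~\ref{lem:chernoff} with $\delta=1/18$. The counts in (P2), (P3) and (P4) are binomial, with means equal to $d(v)/10$, in $[K/40,K/20)$, and at least $k^2/20$, respectively. These means are at least $r/10$, and we take $\delta=1/2$. In every case, the condition for a given vertex fails with probability at most $2e^{-r/120}\le2\Delta^{-16}$. Each condition involves the choices of at most $\Delta$ vertices, and each vertex is involved in at most $2\Delta$ conditions. Lemma~\ref{lem:lll} proves the claim.

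\paragraph{Step 3: coloring $R$.}
Consider the hypergraph on $R$ whose hyperedges are
\begin{itemize}
\item[(a)] the sets $S\in\cS$ with $|S|=2$ and $S\subseteq R$;
\item[(b)] the sets $S\cap R$ with $S\in\cS$ and $|S\cap R|\ge3$;
\item[(c)] the sets $N(v)\cap R$ with $v$ medium, which have size at least $4r/5$ by (P2).
\end{itemize}
We check the hypotheses of Lemma~\ref{lem:count}. The condition on hyperedges of size $2$ follows from (P1). A hyperedge of size $m\ge3$ has $m\le K$, so $320m/k<1/e$, and also $\lceil3m/8\rceil\ge2$. Hence a hyperedge of type (b) contributes to \eqref{eq:weight} at most
\[
\Bigl(\frac{320m}{k}\Bigr)^2e^{2-3m/8}\le\Bigl(\frac{320}{k}\cdot\frac{16}{3}\Bigr)^2<\frac{3\cdot10^6}{k^2},
\]
and one of type (c) contributes at most $e^{-3m/8}\le e^{-0.3r}\le\Delta^{-600}$. A vertex lies in at most $k$ hyperedges of type (b) and at most $\Delta$ of type (c), so \eqref{eq:weight} holds.

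Color $R$ with the main colors according to Lemma~\ref{lem:count}. All the sets in (a) and (b) are served. For a medium vertex $v$, the number of colors occurring exactly once on $N(v)\cap R$ is greater than
\[
|N(v)\cap R|/4\ge d(v)/5\ge|N(v)\setminus R|.
\]
Each vertex of $N(v)\setminus R$ can repeat at most one of them. So $v$ will be served however the rest of $Y$ is colored.

\paragraph{Step 4: large and deep vertices.}
For each $0\le i\le h$, apply Lemma~\ref{lem:scales} on the vertex set $Z_i$ to the hypergraphs
\[
\{N(v)\cap Z_i:v\text{ is large},\ 2^iK\le d(v)<2^{i+1}K\}\quad\text{and}\quad\{S\cap Z_i:S\in\cS\}.
\]
Large vertices lie in $B$, and no vertex has more than $k^3$ neighbors in $B$. By this and (P3), we may take $\Gamma=k^3$, $s=K/80$ and $\ell=8$; note that $s\ge25000\ln\Delta\ge1280\ln\Gamma$. Thus each $Z_i$ needs only $O(\ln k)$ colors, and all large vertices are served with $O((h+1)\ln k)=O(\ln k\ln(2\Delta/k))$ colors.

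If there are deep vertices, apply Lemma~\ref{lem:scales} once more, on the vertex set $B\cap Z^*$, to
\[
\{N(v)\cap B\cap Z^*:v\text{ is deep}\}\quad\text{and}\quad\{S\cap B\cap Z^*:S\in\cS\}.
\]
By (P4), we may take $\Gamma=\Delta$, $s=k^2/40$ and $\ell=40k$. This serves the deep vertices with $O(\ln k\ln\Delta)$ colors. The existence of a deep vertex forces $\Delta\ge k^2$, so this number is again $O(\ln k\ln(2\Delta/k))$.

\paragraph{Step 5: small vertices.}
Call $S\in\cS$ \emph{pending} if it is not served by a color from Step 4. A pending set $S\not\subseteq R$ contains an uncolored vertex. Indeed, either it has a vertex of $Y\setminus R$ outside all the sets treated in Step 4, or it meets one of those sets, and then the intersection is safe. We claim that every pending set $S$ satisfies one of the following:
\begin{itemize}
\item[(A)] some main color occurs exactly once on $S$;
\item[(B)] $S$ contains an uncolored vertex, and at most one main color occurs on $S$.
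\end{itemize}
Statement (A) is clear if $|S\cap R|=1$. It follows from Step 3 if $|S\cap R|\ge3$, or if $S\subseteq R$ and $|S|=2$. In the remaining cases, $S\not\subseteq R$ and $|S\cap R|\in\{0,2\}$. Then (A) holds if $S\cap R$ has two different colors, and (B) holds otherwise.

Now give main colors to the uncolored vertices, one at a time. When $u$ is to be colored, each pending set $S\ni u$ forbids at most one color. If $S$ satisfies (A), it forbids one main color that occurs exactly once on it. Otherwise it forbids the main color that occurs on it, if there is one. At most $k-1$ colors are forbidden, so a color is available for $u$. After $u$ receives it, every pending set containing $u$ satisfies (A). The claim is therefore preserved. At the end no vertex is uncolored, so all pending sets satisfy (A).

Every vertex of $G$ is now served. The number of colors is at most $k+r+O(\ln k\ln(2\Delta/k))$, and by \eqref{eq:logs} the last term absorbs $r$. \qed

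\subsection{Proof of Theorem \ref{thm:cn}}

Let $t=\lceil2e\ln(4\Delta^2)\rceil$ and $m=\lceil\log_2k\rceil$. For $i\le t$, each vertex of $L_i$ independently receives a color $(i,j)$, where $j\in\{1,\dots,m\}$ has probability $2^{-j}$ and $j=0$ has the remaining probability. All vertices outside $B_t$ receive one additional color. Since layers are independent sets, the color of each $v\in B_t$ occurs exactly once on $N[v]$.

Let $v\notin B_t$ and $i\le t$. By Observation~\ref{obs:layers}, the number $d$ of neighbors of $v$ in $L_i$ satisfies $2^{j-1}\le d<2^j$ for some $1\le j\le m$. The color $(i,j)$ occurs exactly once on $N[v]$ with probability
\[
d\,2^{-j}(1-2^{-j})^{d-1}\ge\tfrac12(1-2^{-j})^{2^j-1}\ge\frac1{2e}.
\]
Different layers are colored independently, so $N[v]$ fails to be served with probability at most $e^{-t/(2e)}\le1/(4\Delta^2)$. This event is determined by the colors on $N(v)$, and so it is mutually independent of all but at most $\Delta^2$ of the other such events. Lemma~\ref{lem:lll} gives a CFCN coloring with at most $t(m+1)+1=O(\ln k\ln\Delta)$ colors. \qed

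\subsection{Proof of Theorem \ref{thm:lower}}

Let $n$ be a prime and $\ell\ge1$ an integer with $2^{8\ell}\le n$. For $1\le j\le\ell$ and $\alpha=(a,b)\in\F_n^2$, define the progression
\[
P_j(\alpha)=\{a+bt:t=0,1,\dots,2^j-1\}\subseteq\F_n.
\]
If $\alpha$ is uniformly random, then the $2^j$ points $a+bt$ are uniformly distributed and pairwise independent. The next lemma says that, for a fixed set, whether a random progression meets it is nearly determined at all but a few scales $j$.

\begin{lemma}\label{lem:entropy}
Let $A\subseteq\F_n$ and $\rho=1-|A|/n$. Let $z_j=\Pr[P_j(\alpha)\cap A=\emptyset]$, where $\alpha\in\F_n^2$ is uniformly random. Then $\sum_{j=1}^{\ell}\eta(z_j)\le40\rho$.
\end{lemma}

\begin{proof}
Let $p=1-\rho$. We may assume $p>0$, since otherwise every $z_j$ equals $1$. The union bound, the independence of the first two points, and Chebyshev's inequality give, respectively,
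\[
1-z_j\le2^jp,\qquad z_j\le\rho^2,\qquad z_j\le\frac{\rho}{2^jp}.
\]
We also have $\eta(z)\le z\ln(1/z)+z\le3z^{2/3}$, and so, by symmetry, $\eta(z)\le3\min\{z,1-z\}^{2/3}$.

If $\rho\le1/2$, multiplying the two bounds on $z_j$ gives $z_j^2\le2^{1-j}\rho^3$. The sum is then at most $3\rho/(1-2^{-1/3})<15\rho$. If $\rho>1/2$, the sum is at most
\[
3\sum_{j}\min\Bigl\{2^jp,\frac1{2^jp}\Bigr\}^{2/3}\le\frac{6}{1-2^{-2/3}}<20<40\rho.\qedhere
\]
\end{proof}

For an integer $q\ge0$, we define a graph $G(n,\ell,q)$. It has two kinds of vertices $v$ that carry a \emph{support} $\sigma(v)\subseteq\F_n$:
\begin{itemize}
\item for all $1\le j\le\ell$ and $\alpha,\beta\in\F_n^2$, a vertex $(j,\alpha,\beta)$ with support $P_j(\alpha)\cup P_j(\beta)$;
\item for each $x\in\F_n$, a set $Q_x$ of $q$ vertices, each with support $\{x\}$.
\end{itemize}
Two distinct vertices of these kinds are adjacent if their supports intersect. In addition, for every $x$ and every pair of vertices in $Q_x$, there is a \emph{connector}, a new vertex adjacent to just that pair. Connectors have no support.

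The neighborhood of $(j,\alpha,\beta)$ is covered by at most $2^{\ell+1}$ cliques, one for each point of its support. The neighborhood of a vertex of $Q_x$ consists of a clique and $q-1$ connectors. This gives the following.

\begin{observation}\label{obs:graph}
The graph $G(n,\ell,q)$ has no isolated vertices, and its maximum degree is at most $\ell n^4+2^{\ell+1}q$. It is $K_{1,k}$-free if $\max\{2^{\ell+1},q\}\le k-1$.
\end{observation}

\begin{lemma}\label{lem:lower}
Let $T=\lfloor(\ell\ln n)/160\rfloor$. Then $\con(G(n,\ell,q))>q+T$ and $\ccn(G(n,\ell,0))>T$.
\end{lemma}

\begin{proof}
Consider a coloring of $G(n,\ell,q)$ from a palette of $q+T$ colors in which each $Q_x$ receives $q$ distinct colors. The connectors force this property in any CFON coloring, and it is vacuous when $q=0$. We shall find a vertex $v$ such that every color on $N[v]$ occurs at least twice on $N(v)$. This proves both statements.

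For a color $c$, let $A_c$ be the union of the supports of the vertices of color $c$, and let $\rho_c=1-|A_c|/n$. Each point lies outside at most $T$ of the sets $A_c$, so $\sum_c\rho_c\le T$. Define the \emph{pattern}
\[
\Pi_j(\alpha)=\{c:P_j(\alpha)\cap A_c\ne\emptyset\}.
\]
For uniformly random $\alpha$, subadditivity of entropy and Lemma~\ref{lem:entropy} give
\[
\sum_{j=1}^{\ell}H(\Pi_j(\alpha))\le40\sum_c\rho_c\le40T.
\]
So we can fix $j$ with $H(\Pi_j(\alpha))\le40T/\ell\le\frac14\ln n$. By \eqref{eq:collision}, for independent and uniformly random $\alpha$ and $\beta$,
\begin{equation}\label{eq:same}
\Pr[\Pi_j(\alpha)=\Pi_j(\beta)]\ge n^{-1/4}.
\end{equation}

For each $\alpha=(a,b)$ and each $c\in\Pi_j(\alpha)$, fix a vertex $u_c(\alpha)$ of color $c$ whose support meets $P_j(\alpha)$. Choose it in $Q_a$ whenever $c$ occurs on $Q_a$; this covers all but at most $T$ colors. The union $D(\alpha)$ of the supports of the vertices $u_c(\alpha)$ then has size at most $1+2^{\ell+1}T\le2^\ell(1+2T)$. By the union bound, the probability that $P_j(\beta)$ meets $D(\alpha)$ or $P_j(\alpha)$ meets $D(\beta)$ is at most
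\begin{equation}\label{eq:meet}
\frac{2\cdot4^{\ell}(1+2T)}{n}\le(2+4T)\,n^{-3/4}<n^{-1/4}.
\end{equation}
The last step uses $4T\le(\ln n)^2/200\le\sqrt n/10$ and $n\ge256$.

By \eqref{eq:same} and \eqref{eq:meet}, there are $\alpha$ and $\beta$ with
\[
\Pi_j(\alpha)=\Pi_j(\beta),\qquad P_j(\beta)\cap D(\alpha)=\emptyset,\qquad P_j(\alpha)\cap D(\beta)=\emptyset.
\]
Let $v=(j,\alpha,\beta)$, and let $c$ be a color on $N[v]$. Then $A_c$ meets $\sigma(v)$, so $c$ belongs to the common pattern of $\alpha$ and $\beta$. The support of $u_c(\alpha)$ meets $P_j(\alpha)$ but not $P_j(\beta)$. The support of $u_c(\beta)$ meets $P_j(\beta)$ but not $P_j(\alpha)$. The support of $v$ meets both. Hence $u_c(\alpha)$, $u_c(\beta)$ and $v$ are distinct, and the first two are neighbors of $v$ with color $c$.
\end{proof}

It remains to choose the parameters. We may assume that $\Delta$ exceeds any given absolute constant: in (i) by decreasing $c$, and in (ii) by increasing $C$. We also take $C\ge8$.

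If $k\in\{3,4\}$, let $G=L(K_N)$ with $N=\lfloor\Delta/2\rfloor+2$. This graph is claw-free and has maximum degree $2N-4\le\Delta$. Theorem~\ref{thm:dp} gives $2\con(G)\ge\ccn(G)=\Omega(\ln\Delta)$, which proves (i) and (ii).

Let $k\ge5$. By Bertrand's postulate, there is a prime $n$ with $\Delta^{1/5}/2\le n\le\Delta^{1/5}$. Any $\ell$ with $2^{8\ell}\le n$ satisfies $\ell n^4\le\Delta/2$.

For (i), let $\ell$ be the largest integer with $2^\ell\le\min\{(k-1)/2,\,n^{1/8}\}$. Then $\ell\ge1$, and $\ell=\Omega(\ln k)$ because $k\le\Delta$. By Observation~\ref{obs:graph}, the graph $G=G(n,\ell,0)$ is $K_{1,k}$-free and has maximum degree at most $\Delta$. Lemma~\ref{lem:lower} gives $\ccn(G)=\Omega(\ell\ln n)=\Omega(\ln k\ln\Delta)$.

For (ii), let $\ell$ be the largest integer with $2^\ell\le\min\{(k-1)/2,\,n^{1/8},\,\Delta/(4k)\}$. Then $\ell\ge1$ and $\ell=\Omega(\min\{\ln k,\ln(2\Delta/k)\})$. The graph $G=G(n,\ell,k-1)$ is $K_{1,k}$-free and has maximum degree at most $\Delta/2+\Delta/2$. By Lemma~\ref{lem:lower} and \eqref{eq:logs},
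\[
\con(G)\ge k+\Bigl\lfloor\frac{\ell\ln n}{160}\Bigr\rfloor=k+\Omega\Bigl(\ln k\,\ln\frac{2\Delta}{k}\Bigr).
\]
This proves Theorem~\ref{thm:lower}. \qed

\end{document}
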